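\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Discr}{Discr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmHoltz}{Theorem~\ref{thm:Holtz}}
\newtheorem*{thmUnstable}{Theorem~\ref{thm:unstable}}
\newtheorem*{thmSquares}{Theorem~\ref{thm:squares}}
\newtheorem*{thmOrder}{Theorem~\ref{thm:order}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Strict GKK matrices are neither dense nor stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
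A GKK matrix is a matrix whose principal minors are positive and satisfy the Hadamard--Fischer inequalities. Carlson conjectured that such matrices are positive stable. Holtz found counterexamples, which are even $\tau$-matrices, but many of the inequalities are equalities for them. Holtz and Schneider asked whether these counterexamples are limits of strict GKK $\tau$-matrices and, if not, whether strict GKK matrices, or at least strict GKK $\tau$-matrices, are stable. We show that the answer to each question is no. We also show that strict GKK matrices are dense among real GKK matrices only in orders at most three. Finally, we prove that all block triangular extensions of a real GKK matrix by a positive definite block are limits of strict GKK matrices exactly when the Rayleigh differences of its principal minor polynomial are squares.
\end{abstract}

\maketitle

\section{Introduction}

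For an $n\times n$ matrix $A$ and a subset $S\subseteq[n]$, write $A_S$ for the principal submatrix indexed by $S$ and $A[S]$ for its determinant, with $A[\emptyset]=1$. We call $A$ a \textbf{GKK matrix}, after Gantmacher, Krein and Kotelyansky, if every $A[S]$ is positive and
\begin{equation}\label{eq:GKK}
A[S\cup i]\,A[S\cup j]-A[S]\,A[S\cup\{i,j\}]\ \geq\ 0
\end{equation}
for all $S$ and all distinct $i,j\notin S$. It is a \textbf{strict GKK matrix} if all of the inequalities \eqref{eq:GKK} are strict. Let $l(A)$ be the least real eigenvalue of $A$, or $\infty$ if there is none. Following Engel and Schneider \cite{ES76}, $A$ is a \textbf{$\tau$-matrix} if
\[
0\leq l(A_T)\leq l(A_S)<\infty \qquad\text{whenever } \emptyset\neq S\subseteq T .
\]
Our subject is how much is lost in passing from GKK matrices to strict ones.

Positive definite matrices, nonsingular totally nonnegative matrices and nonsingular $M$-matrices are all GKK $\tau$-matrices. They are also \emph{stable}, meaning that their eigenvalues have positive real part. Carlson \cite{Car74} conjectured that every GKK matrix is stable and proved this for $n\leq 4$. Engel and Schneider \cite{ES76} raised the same question for nonsingular $\tau$-matrices, and Hershkowitz \cite{Her92} conjectured stability for matrices in both classes. In 1999, Holtz \cite{Hol99} refuted all three statements using Toeplitz Hessenberg matrices $A_{n,k,t}$. For $n=2k+2$, $k>20$ and sufficiently small $t>0$, these are unstable GKK $\tau$-matrices.

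These matrices are not strict, so it remained possible that the conjectures fail only in degenerate cases. Holtz and Schneider made this the first item on their list of open problems \cite[Problems 1 and 1a]{HS02}. They ask which GKK matrices are limits of strict ones, and they pose two specific questions.
\begin{itemize}
\item Can Holtz's matrices be approximated by $\tau$-matrices that are strict GKK?
\item If not, are strict GKK matrices stable? Are strict GKK $\tau$-matrices stable?
\end{itemize}
We know of no earlier answer to either question, and we settle both.

\begin{thmHoltz}
Let $n\geq 2k+2$ and $0<t<1$. The matrix $A_{n,k,t}$ is not a limit of strict GKK $\tau$-matrices in each of the following cases:
\begin{itemize}
\item[(i)] $k\geq 3$ and $t\leq 1/(k+2)$,
\item[(ii)] $k\geq 12$ and $t\leq 1/2$,
\item[(iii)] $t$ is arbitrary and $k$ is sufficiently large in terms of $t$.
\end{itemize}
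\end{thmHoltz}

So the known counterexamples cannot be perturbed into strict GKK $\tau$-matrices. Nevertheless, strictness does not rescue the conjectures.

\begin{thmUnstable}
For every $n\geq5$ there is a real $n\times n$ strict GKK $\tau$-matrix that has an eigenvalue with negative real part.
\end{thmUnstable}

By Carlson's result, the order five cannot be lowered. Since strict inequalities persist under small real perturbations, Carlson's conjecture fails on a nonempty open subset of $\R^{n\times n}$ for every $n\geq 5$.

For the general approximation question, call a matrix \textbf{approximable} if it is a limit of strict GKK matrices. We encode the principal minors of $A$ in the polynomial $f_A=\det(\diag(x_1,\dots,x_n)+A)$ and consider its \emph{Rayleigh differences}
\[
\Delta_{ij}(f_A)=\frac{\partial f_A}{\partial x_i}\frac{\partial f_A}{\partial x_j}-f_A\,\frac{\partial^2 f_A}{\partial x_i\partial x_j},\qquad i\neq j.
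\]
The left-hand sides of \eqref{eq:GKK} are among their coefficients. Rayleigh differences that are squares characterize symmetric determinantal representations, as shown by Kummer, Plaumann and Vinzant \cite{KPV15} over $\R$ and by Al Ahmadieh and Vinzant \cite{AV21} over unique factorization domains. The same condition decides whether approximability survives block triangular extension.

\begin{thmSquares}
For a real GKK matrix $B$, the following are equivalent.
\begin{itemize}
\item[(a)] The matrix $\left(\begin{smallmatrix}B&X\\0&C\end{smallmatrix}\right)$ is approximable for every real positive definite $C$ and real $X$.
\item[(b)] The same holds for all such $C$ of order three.
\item[(c)] Every irreducible diagonal block of $B$ is diagonally similar to a symmetric matrix.
\item[(d)] Every $\Delta_{ij}(f_B)$ is the square of a real polynomial.
\end{itemize}
\end{thmSquares}

All of the extensions in (a) are GKK matrices. Thus every real GKK matrix that violates (d) is a principal submatrix of a non-approximable one. For instance, if $B=(b_{ij})$ has order three, then the discriminant of $\Delta_{12}(f_B)$ with respect to $x_3$ is
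\[
(b_{12}b_{23}b_{31}-b_{21}b_{32}b_{13})^2 .
\]
This is Cayley's hyperdeterminant of the principal minors of $B$, and whenever it is nonzero we obtain a non-approximable GKK matrix of order six. The smallest examples have order four.

\begin{thmOrder}
Every real $n\times n$ GKK matrix is approximable if and only if $n\leq 3$.
\end{thmOrder}

These two theorems address the general question of Holtz and Schneider, but they do not describe the set of approximable matrices of a fixed order $n\geq4$ completely.

Several ingredients have precedents. Diagonal similarity to a symmetric matrix, and its relation to principal minors, was studied by Engel and Schneider \cite{ES80}. The hyperdeterminantal relations among symmetric principal minors are due to Holtz and Sturmfels \cite{HSt07}, and Oeding \cite{Oed11} proved that they suffice over $\C$. The principal minors in Theorem~\ref{thm:unstable} are close to a set function that is symmetric in all coordinates but one. Set functions with this symmetry were used by Borcea, Br\"and\'en and Liggett \cite{BBL09} and by Kahn and Neiman \cite{KN10} to disprove log-concavity conjectures for negatively dependent measures.

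Section~\ref{sec:background} fixes notation and gives a necessary condition for approximability. Theorems~\ref{thm:squares} and~\ref{thm:order} are proved in Section~\ref{sec:squares}. We treat Holtz's matrices in Section~\ref{sec:Holtz} and construct the unstable strict matrices in Section~\ref{sec:unstable}.

\section{Background and notation}\label{sec:background}

As in \cite{HS02}, GKK matrices and $\tau$-matrices may have complex entries. Our negative results exclude complex approximants, and our positive results produce real ones. For a complex number $z$, the notation $z\geq0$ means that $z$ is real and nonnegative. We write $[a,b]$ for the set of integers from $a$ to $b$, and $J$ for the all-ones matrix. Positive definite matrices are understood to be symmetric.

Diagonal similarities are always real. A real matrix is \emph{symmetrizable} if it is diagonally similar to a symmetric matrix. The \emph{irreducible diagonal blocks} of a matrix are the principal submatrices on the strongly connected components of its directed graph.

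Let $A[S,T]$ denote the minor with rows $S$ and columns $T$. By the Desnanot--Jacobi identity, the left-hand side of \eqref{eq:GKK} equals
\begin{equation}\label{eq:Jacobi}
A[S\cup i,S\cup j]\,A[S\cup j,S\cup i]\ =\ A[T]^2\,(A_T^{-1})_{ij}(A_T^{-1})_{ji},\qquad T=S\cup\{i,j\}.
\end{equation}
The first product is the one used to define (strict) GKK matrices in \cite{HS02}. Taking $S=\emptyset$ shows that a strict GKK matrix has no zero entry. The same identity gives
\begin{equation}\label{eq:DeltaFactor}
\Delta_{ij}(f_A)=g_{ij}\,g_{ji},\qquad\text{where } (g_{ij})=\adj(\diag(x_1,\dots,x_n)+A).
\end{equation}

The classes of GKK, strict GKK and approximable matrices are preserved by transposition, permutation similarity, diagonal similarity, scaling rows by positive numbers, and taking principal submatrices. Diagonal similarity also preserves $\tau$-matrices. A block triangular matrix with GKK diagonal blocks is GKK, because its principal minors are products of principal minors of the blocks.

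Zero entries have to be filled in by any strict approximation. The next lemma records the constraints on the direction in which part of a row is filled in.

\begin{lem}\label{lem:row}
Let $A=(a_{ij})$ be a real approximable matrix with positive principal minors. Let $I$ be a nonempty set of indices and let $j\notin I$ satisfy $a_{ji}=0$ for all $i\in I$. Let $x$ be the column vector $(a_{ij})_{i\in I}$. Then there is a nonzero row vector $y\in\C^I$ such that
\begin{equation}\label{eq:rowGKK}
(A_T^{-1}x_T)_i\cdot(y_TA_T^{-1})_i\ \geq\ 0\qquad\text{for all } i\in T\subseteq I.
\end{equation}
If $A$ is a limit of strict GKK $\tau$-matrices, then $y$ can be chosen with the following additional property. Suppose that $T\subseteq I$ and that $\lambda=l(A_T)$ is an algebraically simple eigenvalue with $\lambda<a_{jj}$. Let $u$ and $v$ be real left and right eigenvectors for $\lambda$ with $uv>0$. Then
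\begin{equation}\label{eq:rowTau}
(u\,x_T)\cdot(y_T\,v)\ \geq\ 0 .
\end{equation}
\end{lem}

\begin{proof}
Let $A^{\nu}\to A$ be a sequence of strict GKK matrices. Let $x^\nu$ and $y^\nu$ be the parts indexed by $I$ of the $j$th column and the $j$th row of $A^\nu$. Since $y^\nu\neq0$, we can pass to a subsequence along which $y^\nu/\|y^\nu\|$ converges to a unit vector $y$. For $i\in T\subseteq I$ and $S=T\setminus i$, Cramer's rule gives
\[
0<A^\nu[S\cup i,S\cup j]\,A^\nu[S\cup j,S\cup i]=A^\nu[T]^2\,\bigl((A^\nu_T)^{-1}x^\nu_T\bigr)_i\,\bigl(y^\nu_T(A^\nu_T)^{-1}\bigr)_i .
\]
Dividing by $\|y^\nu\|$ and taking the limit proves \eqref{eq:rowGKK}.

Now assume that the $A^\nu$ are also $\tau$-matrices. Put $\varphi_\nu(z)=\det(A^\nu_T-z)$ and
\begin{equation}\label{eq:border}
\chi_\nu(z)=\det(A^\nu_{T\cup j}-z)=(a^\nu_{jj}-z)\,\varphi_\nu(z)-y^\nu_T\adj(A^\nu_T-z)\,x^\nu_T .
\end{equation}
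These polynomials have real coefficients. Their limits are $\varphi(z)=\det(A_T-z)$ and $(a_{jj}-z)\varphi(z)$, and $\lambda$ is a simple root and the least real root of both. Fix a small disc centered at $\lambda$. For large $\nu$, each of $\varphi_\nu$ and $\chi_\nu$ has exactly one root in this disc. That root is real and simple, and it is the least real root. Call these roots $\lambda_\nu$ and $\lambda'_\nu$, respectively.

The $\tau$-property gives $\lambda_\nu'\leq\lambda_\nu$. The polynomial $\chi_\nu$ is positive to the left of $\lambda'_\nu$ and changes sign there, so $\chi_\nu(\lambda_\nu)\leq0$. By \eqref{eq:border}, this says that $y^\nu_T\adj(A^\nu_T-\lambda_\nu)x^\nu_T\geq0$. In the limit we obtain $y_T\adj(A_T-\lambda)x_T\geq0$. The matrix $\adj(A_T-\lambda)$ is a multiple of $vu$, and its trace is $-\varphi'(\lambda)>0$. It is therefore a positive multiple, and \eqref{eq:rowTau} follows.
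\end{proof}

\section{From squares to approximations}\label{sec:squares}

The aim of this section is the following characterization.

\begin{thm}\label{thm:squares}
For a real GKK matrix $B$, the following are equivalent.
\begin{itemize}
\item[(a)] The matrix $\left(\begin{smallmatrix}B&X\\0&C\end{smallmatrix}\right)$ is approximable for every real positive definite $C$ and real $X$.
\item[(b)] The same holds for all such $C$ of order three.
\item[(c)] Every irreducible diagonal block of $B$ is diagonally similar to a symmetric matrix.
\item[(d)] Every $\Delta_{ij}(f_B)$ is the square of a real polynomial.
\end{itemize}
\end{thm}

The proof uses two lemmas. The second is the classical cycle criterion for symmetrizability.

\begin{lem}\label{lem:triangular}
A real GKK matrix whose irreducible diagonal blocks are symmetrizable is approximable.
\end{lem}

\begin{proof}
Each minor $H[S\cup i,S\cup j]$ is a nonzero polynomial in the entries of a symmetric matrix $H$. By \eqref{eq:Jacobi}, a generic positive definite matrix is therefore strict GKK, and every positive definite matrix is approximable.

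After a permutation similarity and a diagonal similarity, the given matrix $A=(A_{pq})$ is block upper triangular with positive definite diagonal blocks. Form $A(\varepsilon)$ by putting $\varepsilon^{2(q-p)}A_{pq}^{\mathsf T}$ in block position $(q,p)$ for all $p<q$. Let $D$ be the diagonal matrix that equals $\varepsilon^{p}$ on the $p$th block. Then $D^{-1}A(\varepsilon)D$ is symmetric, with blocks $\varepsilon^{q-p}A_{pq}$ for $p\leq q$, so it is positive definite for small $\varepsilon>0$. Hence $A(\varepsilon)$ is approximable, and so is its limit $A$.
\end{proof}

\begin{lem}\label{lem:cycle}
Let $B=(b_{ij})$ be a real GKK matrix such that
\[
b_{i_1i_2}b_{i_2i_3}\cdots b_{i_ri_1}=b_{i_2i_1}b_{i_3i_2}\cdots b_{i_1i_r}
\]
for all distinct $i_1,\dots,i_r$ with $r\geq3$. Then the irreducible diagonal blocks of $B$ are symmetrizable.
\end{lem}

\begin{proof}
Within an irreducible block, each nonzero off-diagonal entry $b_{ij}$ lies on a directed cycle of nonzero entries. It follows that $b_{ji}\neq0$, and then $b_{ij}/b_{ji}>0$ by \eqref{eq:GKK}. These ratios multiply to one around every cycle. So there are $d_i>0$ with $b_{ij}/b_{ji}=(d_j/d_i)^2$, and the matrix $(d_ib_{ij}/d_j)$ is symmetric on the block.
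\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Lemma~\ref{lem:triangular} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial.

(c)$\Rightarrow$(d). In this case $f_B=f_H$ for a real symmetric matrix $H$, and \eqref{eq:DeltaFactor} applied to $H$ exhibits each Rayleigh difference as a square.

(d)$\Rightarrow$(c). If $i,j$ lie in an irreducible block $B'$, then $f_B=hf_{B'}$ with $h$ independent of $x_i,x_j$, and $\Delta_{ij}(f_B)=h^2\Delta_{ij}(f_{B'})$. By unique factorization we may therefore assume that $B$ is irreducible.

The polynomials $g_{ij}$ in \eqref{eq:DeltaFactor} are then nonzero. Indeed, take a shortest directed path from $i$ to $j$. The coefficient in $g_{ij}$ of the product of all variables off this path is, up to sign, the product of the entries along it. Each $g_{ij}$ has degree at most one in every variable, so it has no repeated irreducible factor. Since $g_{ij}g_{ji}$ is a square, it follows that $g_{ij}=\kappa_{ij}g_{ji}$ for a constant $\kappa_{ij}>0$.

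Let $G=(\diag(x)+B)^{-1}$, so that $G_{ij}=\kappa_{ij}G_{ji}$. Differentiating with respect to a third variable $x_k$ gives $G_{ik}G_{kj}=\kappa_{ij}G_{jk}G_{ki}$, that is, $\kappa_{ik}\kappa_{kj}=\kappa_{ij}$. Hence $\kappa_{ij}=(d_j/d_i)^2$ for some $d_i>0$. Conjugation by $\diag(d_i)$ makes $G$ symmetric, and so it makes $B$ symmetric.

(b)$\Rightarrow$(c). Suppose that (c) fails, and scale the rows of $B$ so that all $b_{ii}=1$. By Lemma~\ref{lem:cycle}, after renumbering there is an $r\geq3$ for which
\[
c=b_{12}b_{23}\cdots b_{r1}\qquad\text{and}\qquad c'=b_{21}b_{32}\cdots b_{1r}
\]
are different. As $0\leq b_{ij}b_{ji}<1$ for $i\neq j$, we have $0\leq cc'<1$. Reversing the cycle if necessary, we may assume that $|c'|<|c|$, and then also $|c'|<1$. Choose $\gamma\in(0,1)$ with
\[
(c')^2<\gamma^3<c^2 .
\]
Let $C=(1-\gamma)I+\gamma J$, a positive definite matrix whose three indices we call $\alpha,\beta,\delta$.

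Consider the following cyclic sequence of $2r+3$ distinct positions of $X$:
\[
(1,\alpha),\dots,(r,\alpha),\quad (r,\beta),(1,\beta),\dots,(r-1,\beta),\quad (r-1,\delta),(r,\delta),(1,\delta).
\]
Read row indices modulo $r$. Give a vertical step $(i,p)\to(i+1,p)$ the weight $b_{i,i+1}$ and a horizontal step $(i,p)\to(i,q)$ the weight $1/\gamma$. Each $b_{i,i+1}$ occurs twice and there are three horizontal steps, so the product of the weights is $c^2/\gamma^3>1$. Let $\rho\in(0,1)$ satisfy $\rho^{2r+3}=\gamma^3/c^2$. We can then choose nonzero real entries of $X$ in these positions so that
\[
X_{\pi}=\rho\, w\, X_{\pi'}\qquad\text{for every step $\pi\to\pi'$ of weight $w$.}
\]
The remaining entries of $X$ are arbitrary.

Suppose that $A=(a_{ij})$ runs through a sequence of strict GKK matrices converging to $\left(\begin{smallmatrix}B&X\\0&C\end{smallmatrix}\right)$. Write $a_{ij|k}=a_{ij}-a_{ik}a_{kj}/a_{kk}$. By \eqref{eq:Jacobi}, both $a_{ij}a_{ji}$ and $a_{ij|k}a_{ji|k}$ are positive. If one factor in such a product tends to a nonzero real number, then the phase $z/|z|$ of the other factor $z$ tends to the sign of that number. We also use that $|z|<|z+z'|$ when $z$ and $z'$ are nonzero and have nearly equal phases.

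For a vertical step, $a_{ip|i+1}$ tends to $(1-1/\rho)X_{ip}$, whose sign is opposite to that of $X_{ip}$. So $a_{pi}$ and $-a_{pi|i+1}$ have the same limiting phase, and eventually
\[
|a_{pi}|<|a_{pi}-a_{pi|i+1}|=\left|\frac{a_{i+1,i}}{a_{i+1,i+1}}\right|\,|a_{p,i+1}| .
\]
For a horizontal step, $a_{iq|p}$ tends to $(1-\rho)X_{iq}$, which has the sign of $X_{ip}$. So $a_{qi|p}$ and $a_{qp}a_{pi}/a_{pp}$ have the same limiting phase. Their sum is $a_{qi}$, and eventually
\[
|a_{pi}|<\left|\frac{a_{pp}}{a_{qp}}\right|\,|a_{qi}| .
\]
Multiply these inequalities over all steps and cancel the nonzero numbers $|a_{pi}|$. In the limit we get $1\leq (c')^2/\gamma^3$, contrary to the choice of $\gamma$.
\end{proof}

Condition (d) can be replaced by polynomial equations in the principal minors.

\begin{cor}
A real GKK matrix $B$ satisfies the conditions of Theorem~\ref{thm:squares} if and only if $\Discr_{x_k}\Delta_{ij}(f_B)=0$ for all distinct $i,j,k$. Here $\Delta_{ij}(f_B)$ is viewed as a polynomial of degree at most two in $x_k$.
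\end{cor}

\begin{proof}
A square has zero discriminant. For the converse we use \cite[Theorem~5.1 and Remark~5.2]{AV21}. It states that a real polynomial $f=\sum_S a_S\prod_{i\notin S}x_i$ with $a_\emptyset=1$ equals $f_H$ for a real symmetric $H$, provided that these discriminants vanish and $a_ia_j-a_{ij}\geq0$ for all $i\neq j$. For $f=f_B$ the inequalities are among \eqref{eq:GKK}. Now \eqref{eq:DeltaFactor} gives (d).
\end{proof}

We close the section by finding the least order in which density fails.

\begin{thm}\label{thm:order}
Every real $n\times n$ GKK matrix is approximable if and only if $n\leq 3$.
\end{thm}

\begin{proof}
($\Rightarrow$) It suffices to give a counterexample of order four, since we can take its direct sum with an identity matrix. Let $A=\left(\begin{smallmatrix}B&x\\0&1\end{smallmatrix}\right)$, where
\[
B=\begin{pmatrix}1&1&0\\2&3&2\\2&3&3\end{pmatrix},\qquad
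x=\begin{pmatrix}-1\\3\\4\end{pmatrix},\qquad
B^{-1}=\begin{pmatrix}3&-3&2\\-2&3&-2\\0&-1&1\end{pmatrix}.
\]
The principal minors of $B$ indexed by $1,2,3,12,13,23,123$ are $1,3,3,1,3,3,1$. They satisfy \eqref{eq:GKK}, so $B$ and $A$ are GKK matrices.

Suppose that $A$ is approximable and take $y\neq 0$ from Lemma~\ref{lem:row}. For $(T,i)=(\{1\},1)$, $(\{2\},2)$, $(\{2,3\},2)$ and $(\{1,2,3\},3)$, the first factor in \eqref{eq:rowGKK} equals $-1$, $3$, $1/3$ and $1$. Therefore the four numbers
\[
-2y_1,\qquad y_2,\qquad y_2-y_3,\qquad 2y_1-2y_2+y_3
\]
are nonnegative. Their sum is zero, so all of them vanish. This forces $y=0$, a contradiction.

($\Leftarrow$) For $n\leq2$, apply Lemmas~\ref{lem:cycle} and~\ref{lem:triangular}. Let $n=3$ and scale the rows so that $a_{ii}=1$. Put $c=a_{12}a_{23}a_{31}$, $c'=a_{21}a_{32}a_{13}$ and $m_k=a_{ij}a_{ji}\in[0,1)$ for $\{i,j,k\}=[3]$. If $c=c'$, the same two lemmas apply. Otherwise we may transpose and assume that $c\neq0$.

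The numbers $c,m_1,m_2,m_3$ can now be varied independently by small changes of the entries. Since $cc'=m_1m_2m_3$, the left-hand sides of \eqref{eq:GKK} are the $m_k$ and the numbers
\[
m_k+m_im_j-c-c'=-\frac{(c-m_k)(c-m_im_j)}{c}.
\]
If $c<0$, all six become positive when we increase the $m_k$ slightly.

If $c>0$, name the $m_k$ so that $m_1\leq m_2\leq m_3$. Then $c$ lies weakly between $m_1$ and $m_2m_3$. These endpoints are distinct, since otherwise $cc'=c^2$. Move $c$ slightly so that it lies strictly between them, and then add the same, much smaller, positive number to each $m_k$. We obtain
\[
0<m_1m_2\leq m_1m_3\leq\min(m_1,m_2m_3)<c<\max(m_1,m_2m_3)\leq m_2\leq m_3 ,
\]
so all six inequalities are strict.
\end{proof}

\section{Approximating Holtz's matrices}\label{sec:Holtz}

For $0<t<1$, the matrix $A_{n,k,t}$ of \cite{Hol99} is the $n\times n$ Toeplitz upper Hessenberg matrix with ones on the subdiagonal whose leading principal minor of order $s$ is $d_s=t^{\max(s-k-1,\,0)}$.

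\begin{thm}\label{thm:Holtz}
Let $n\geq 2k+2$ and $0<t<1$. The matrix $A_{n,k,t}$ is not a limit of strict GKK $\tau$-matrices in each of the following cases:
\begin{itemize}
\item[(i)] $k\geq 3$ and $t\leq 1/(k+2)$,
\item[(ii)] $k\geq 12$ and $t\leq 1/2$,
\item[(iii)] $t$ is arbitrary and $k$ is sufficiently large in terms of $t$.
\end{itemize}
\end{thm}

We work with the conjugate $A$ of $A_{n,k,t}$ by $\diag((-1)^i)$. Its subdiagonal entries are $-1$, and we write $a_{ij}=h_{j-i}$ for $j\geq i$. Expansion along the first row gives $d_s=\sum_{r<s}h_rd_{s-1-r}$. Hence $1-\sum_r h_rz^{r+1}$ is the reciprocal of
\[
\sum_{s\geq0}d_sz^s=\frac1{1-z}\left(1-\frac{(1-t)z^{k+2}}{1-tz}\right).
\]
Computing this reciprocal modulo $z^{2k+4}$, we find
\begin{equation}\label{eq:entries}
h_0=1,\quad h_1=\dots=h_k=0,\quad h_{k+1}=-(1-t),\quad h_{k+1+r}=(1-t)^2t^{r-1}\ \ (1\leq r\leq k).
\end{equation}

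Two kinds of principal submatrices will be used. If $T$ is an interval with at most $k+1$ elements, then $A_T$ is lower bidiagonal and
\begin{equation}\label{eq:short}
(A_T^{-1})_{ii'}=1\ \text{ for } i\geq i',\qquad (A_T^{-1})_{ii'}=0\ \text{ for } i<i'.
\end{equation}
If $T$ is an interval with $k+2$ elements, then $A_T$ has the single additional entry $-(1-t)$ in its upper right corner, and
\begin{equation}\label{eq:long}
(A_T^{-1})_{ii'}=\frac1t\ \text{ for } i\geq i',\qquad (A_T^{-1})_{ii'}=\frac{1-t}t\ \text{ for } i<i'.
\end{equation}
In this case $\det(A_T-z)=(1-z)^{k+2}-(1-t)$. With $\mu=(1-t)^{1/(k+2)}$, the least real eigenvalue of $A_T$ is $1-\mu$. It is simple, with left eigenvector $(\mu^{i})_{i\in T}$ and right eigenvector $(\mu^{-i})_{i\in T}$.

\begin{prop}\label{prop:Holtz}
Let $n\geq2k+2$. Suppose that $e$ and $p$ are positive integers with $e+p\leq k$,
\begin{equation}\label{eq:hyp}
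t^{p}\leq\frac1{k+2}\qquad\text{and}\qquad \frac{t^{e-1}}{1-t}\leq 1-\frac{e+p}{k+2}.
\end{equation}
Then $A$ is not a limit of strict GKK $\tau$-matrices.
\end{prop}

\begin{proof}
Put $m=e+p+1\leq k+1$, $j=m+k+1\leq n$ and $I=[1,e+k+1]$. Every element of $I$ is at most $j-2$, so the $j$th row of $A$ vanishes on $I$. By \eqref{eq:entries}, the $j$th column restricted to $I$ is $-(1-t)x$, where
\[
x_i=-(1-t)\,t^{m-1-i}\ \text{ for } i<m,\qquad x_m=1,\qquad x_i=0\ \text{ for } i>m .
\]
Note that $x_s+\dots+x_m=t^{m-s}$ for $s\leq m$.

Suppose that $A$ is a limit of strict GKK $\tau$-matrices. After a change of sign, Lemma~\ref{lem:row} gives a vector $y\neq0$ that satisfies \eqref{eq:rowGKK} and \eqref{eq:rowTau} with this $x$. We first use \eqref{eq:rowGKK} to locate $y$ and then contradict \eqref{eq:rowTau}.

\emph{Short intervals.} For $i<m$, taking $T=\{i\}$ in \eqref{eq:rowGKK} gives $y_i\leq0$. For $i\geq m$, taking $T=[m,i]$ and using \eqref{eq:short} gives $y_i\geq0$. In particular, $y$ is real. Define
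\[
q=-y_{m-1},\qquad \sigma_s=-\sum_{i=m-1}^{s+k+1}y_i\ \ (0\leq s\leq e),\qquad \eta_s=-\sum_{i=s}^{m-2}y_i\ \ (1\leq s\leq e).
\]
The interval $[m-1,e+k+1]$ has $k+2-p\leq k+1$ elements. At its first index, the factors in \eqref{eq:rowGKK} are $x_{m-1}<0$ and $-\sigma_e$. Altogether,
\begin{equation}\label{eq:signs}
q\geq\sigma_0\geq\sigma_1\geq\dots\geq\sigma_e\geq0\qquad\text{and}\qquad\eta_s\geq0 .
\end{equation}

\emph{Intervals with $k+2$ elements.} For $1\leq s\leq e$, apply \eqref{eq:rowGKK} to $T=[s,s+k+1]$ at its last index. By \eqref{eq:long}, the first factor is $t^{m-s-1}>0$. The second factor, multiplied by $t$, is
\[
y_{s+k+1}+(1-t)\sum_{i=s}^{s+k}y_i=(\sigma_{s-1}-\sigma_s)-(1-t)(\eta_s+\sigma_{s-1}).
\]
So $\sigma_s+(1-t)\eta_s\leq t\sigma_{s-1}$, and by induction
\begin{equation}\label{eq:decay}
\sigma_s+(1-t)\eta_s\ \leq\ t^s\sigma_0\qquad(1\leq s\leq e).
\end{equation}
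If $q$ were zero, then \eqref{eq:signs} would give $y_i=0$ for $i\geq m-1$, and \eqref{eq:decay} would give $\eta_1=0$. That would mean $y=0$. Therefore $q>0$.

\emph{The least eigenvalue.} Let $T=[e,e+k+1]$ and scale the eigenvectors so that $u_i=\mu^{i-m}$ and $v_i=\mu^{m-1-i}$. Since $l(A_T)=1-\mu<1=a_{jj}$, inequality \eqref{eq:rowTau} applies. By Bernoulli's inequality and \eqref{eq:hyp},
\[
1-\mu>\frac t{k+2}\geq t^{p+1}=t^{m-e}.
\]
The negative entries of $x_T$ sum to $-(1-t^{m-e})$ and carry weights $u_i\geq\mu^{-1}$. Consequently
\[
u\,x_T\ \leq\ 1-\mu^{-1}(1-t^{m-e})\ <\ 0 .
\]

To estimate $y_Tv$, put $b=k+3-m=k+2-e-p$. The weights $v_i$ are at most $1$ for $i\leq m-2$, at least $\mu^{-1}$ for $m\leq i\leq k+1$, and at least $\mu^{-b}$ for $i\geq k+2$. The sums of $y_i$ over these three parts of $T$ are $-\eta_e$, $q-\sigma_0$ and $\sigma_0-\sigma_e$. Hence
\begin{align*}
y_Tv&\ \geq\ -\eta_e-q+\mu^{-1}(q-\sigma_0)+\mu^{-b}(\sigma_0-\sigma_e)\\
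&\ =\ (\mu^{-1}-1)(q-\sigma_0)+(\mu^{-b}-1)\sigma_0-(\mu^{-b}\sigma_e+\eta_e)\\
&\ \geq\ (\mu^{-1}-1)(q-\sigma_0)+\Bigl(\mu^{-b}-1-\frac{t^e}{1-t}\Bigr)\sigma_0 .
\end{align*}
The last step uses $\mu^{-b}\leq1/(1-t)$ and \eqref{eq:decay}. Both coefficients in the last line are positive, because
\[
\mu^{-b}-1=(1-t)^{-b/(k+2)}-1>\frac{bt}{k+2}\geq\frac{t^e}{1-t}
\]
by \eqref{eq:hyp}. The numbers $q-\sigma_0$ and $\sigma_0$ are nonnegative with sum $q>0$, so $y_Tv>0$. Thus $(ux_T)(y_Tv)<0$, which contradicts \eqref{eq:rowTau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Holtz}]
We choose $e$ and $p$ in Proposition~\ref{prop:Holtz}. In case (i), take $e=2$ and $p=1$. Then $t/(1-t)\leq1/(k+1)\leq(k-1)/(k+2)$, as required.

In case (ii), take $e=3$ and $p=\lceil\log_2(k+2)\rceil$. For $k\geq12$ we have $e+p\leq(k+2)/2$, while $t^2/(1-t)\leq1/2$.

In case (iii), fix $e$ with $t^{e-1}/(1-t)\leq1/2$ and take $p=\lceil\log(k+2)/\log(1/t)\rceil$. Again $e+p\leq(k+2)/2\leq k$ once $k$ is large.
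\end{proof}

The $\tau$-property of the approximants entered only in the last step of the proof of Proposition~\ref{prop:Holtz}. We do not know whether it can be dropped. We have also not treated values of $t$ close to $1$ for fixed $k$.

\begin{question}
For which $n$, $k$ and $t$ is $A_{n,k,t}$ a limit of strict GKK matrices that are not required to be $\tau$-matrices?
\end{question}

\section{Unstable strict GKK $\tau$-matrices}\label{sec:unstable}

In view of Theorem~\ref{thm:Holtz}, the stability question calls for a different construction. We border a matrix $B$ by one row and column in such a way that both $B$ and the Schur complement of the new diagonal entry are symmetrizable. Every difference \eqref{eq:GKK} in which $i$ and $j$ are indices of $B$ is then a square. The two symmetrizing matrices are inverse to each other, and the bordered matrix is far from symmetrizable.

\begin{thm}\label{thm:unstable}
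For every $n\geq5$ there is a real $n\times n$ strict GKK $\tau$-matrix that has an eigenvalue with negative real part.
\end{thm}

Let $m=n-1$, and fix real numbers $a>0$, $\theta$ and $\varepsilon\in(0,1)$ with
\begin{equation}\label{eq:params}
\frac{2\varepsilon}{1-\varepsilon}<\theta\leq\frac12 .
\end{equation}
Define the $m\times m$ matrix $B$ by $b_{ii}=1+\theta$ and $b_{ij}=1/(1+\varepsilon^{2(j-i)})$ for $i\neq j$. With $\mathbf 1$ the all-ones column, put
\begin{equation}\label{eq:A}
A=\begin{pmatrix}a&a\mathbf 1^{\mathsf T}\\ \mathbf 1&B\end{pmatrix},
\end{equation}
and index its rows and columns by $0,1,\dots,m$.

Let $K$ be the symmetric matrix with zero diagonal and $K_{ij}=1/(\varepsilon^{i-j}+\varepsilon^{j-i})$ for $i\neq j$. Set
\[
P=(1+\theta)I+K,\qquad Q=\theta I-K,\qquad D=\diag(\varepsilon,\varepsilon^2,\dots,\varepsilon^m).
\]
For $i\neq j$ we have $b_{ij}=\varepsilon^{i-j}K_{ij}$ and $b_{ij}+b_{ji}=1$. It follows that
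\[
B=DPD^{-1}\qquad\text{and}\qquad B-J=D^{-1}QD .
\]
The matrix $B-J$ is the Schur complement of the entry $a$ in $A$. So for every $S\subseteq[m]$,
\begin{equation}\label{eq:charpoly}
\det(A_S-z)=\det(P_S-z),\qquad \det(A_{S\cup0}-z)=a\det(Q_S-z)-z\det(P_S-z).
\end{equation}

The entries of $K$ are nonnegative and its row sums are less than $2\varepsilon/(1-\varepsilon)$, so $\|K\|<\theta$. The eigenvalues of $Q$ therefore lie in $(0,2\theta)\subseteq(0,1)$, and those of $P$ lie in $(1,1+2\theta)$. For a positive definite matrix $H$, the ratio $H[S\cup i]/H[S]$ is the reciprocal of a diagonal entry of $H_{S\cup i}^{-1}$, so it lies between the extreme eigenvalues of $H$. Hence, for $i\in[m]\setminus S$ and real $z<l(Q_{S\cup i})$,
\begin{equation}\label{eq:pivots}
0<\frac{\det(Q_{S\cup i}-z)}{\det(Q_S-z)}<1-z<\frac{\det(P_{S\cup i}-z)}{\det(P_S-z)} .
\end{equation}

\begin{lem}\label{lem:tau}
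The matrix $A$ is a $\tau$-matrix.
\end{lem}

\begin{proof}
For $S\subseteq[m]$, consider the function
\[
r_S(z)=a\,\frac{\det(Q_S-z)}{\det(P_S-z)}
\]
on the interval $z<l(Q_S)$. For $S=\emptyset$, this means the constant $a$ on $\R$. For $S\neq\emptyset$, the function $r_S/a$ is a product of factors $(q-z)/(p-z)$ with $z<q<p$. It is thus positive and decreasing, and it tends to zero at the right endpoint. In either case $r_S(z)-z$ is strictly decreasing and has a unique zero $\lambda_S$, which is positive. By \eqref{eq:charpoly}, $\lambda_S=l(A_{S\cup0})$.

It remains to check that $l$ does not increase when one index is added to a nonempty set. Among subsets of $[m]$ this is Cauchy interlacing for $P$. When the index $0$ is added to $S$, we have $\lambda_S<l(Q_S)<1<l(P_S)=l(A_S)$. When $i$ is added to $S\cup0$, inequality \eqref{eq:pivots} gives
\[
\lambda_{S\cup i}=r_{S\cup i}(\lambda_{S\cup i})<r_S(\lambda_{S\cup i}),
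\]
and so $\lambda_{S\cup i}<\lambda_S$.
\end{proof}

\begin{lem}\label{lem:strict}
The matrix $A$ is a GKK matrix. It is strict if no matrix $B_T^{-1}$ with $\emptyset\neq T\subseteq[m]$ has a zero entry. For fixed $\theta$, this holds for all sufficiently small $\varepsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:charpoly}, the principal minors of $A$ are $A[S]=P[S]>0$ and $A[S\cup0]=a\,Q[S]>0$ for $S\subseteq[m]$. The difference \eqref{eq:GKK} for the pair $\{0,i\}$ is
\[
a\,P[S]\,Q[S]\left(\frac{P[S\cup i]}{P[S]}-\frac{Q[S\cup i]}{Q[S]}\right),
\]
which is positive by \eqref{eq:pivots}.

Now let $i,j\in[m]$, $S\subseteq[m]\setminus\{i,j\}$ and $T=S\cup\{i,j\}$. By \eqref{eq:Jacobi}, the differences \eqref{eq:GKK} for the sets $S$ and $S\cup0$ are the squares of
\[
P[T]\,(P_T^{-1})_{ij}\qquad\text{and}\qquad a\,Q[T]\,(Q_T^{-1})_{ij}.
\]
The second number is nonzero, since $Q_T^{-1}=\sum_{s\geq0}\theta^{-s-1}K_T^s$ has positive entries. The first is nonzero exactly when $(B_T^{-1})_{ij}$ is nonzero, and by the symmetry of $P$ it is enough to check this for $i<j$.

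As $\varepsilon\to0$, the matrix $B_T$ tends to the upper triangular matrix with $1+\theta$ on the diagonal and ones above it. The $(i,j)$ entry of the inverse of this limit is
\begin{equation}\label{eq:triangularInverse}
-\frac{\theta^s}{(1+\theta)^{s+2}}\neq0 ,
\end{equation}
where $s$ is the number of elements of $T$ strictly between $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
By \eqref{eq:charpoly}, as $\theta$ and $\varepsilon$ tend to zero, $\det(A+z)$ tends to
\[
z\bigl(az^{m-1}+(1+z)^m\bigr).
\]
Substitute $z=a^{-1/(m-1)}w$. As $a\to\infty$, the factor in parentheses tends to $w^{m-1}+1$, uniformly on compact sets. Since $m\geq4$, the root $e^{\pi \sqrt{-1}/(m-1)}$ of this limit has positive real part. By Hurwitz's theorem, we can fix $a$ so that $az^{m-1}+(1+z)^m$ has a root with positive real part.

The same is then true of $\det(A+z)$ for all sufficiently small $\theta$ and $\varepsilon$, so $A$ has an eigenvalue with negative real part. Fix such a $\theta\leq1/2$, and then take $\varepsilon$ small enough for \eqref{eq:params} and Lemma~\ref{lem:strict}. By Lemmas~\ref{lem:tau} and~\ref{lem:strict}, $A$ is a strict GKK $\tau$-matrix.
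\end{proof}

\begin{example}
The parameters can be made explicit. Take $n=5$, $a=100$, $\theta=1/100$ and $\varepsilon=1/300$, which satisfy \eqref{eq:params}. With $\delta_s=1/(1+90000^s)$, the matrix \eqref{eq:A} is
\[
A=\begin{pmatrix}
100&100&100&100&100\\
1&1.01&1-\delta_1&1-\delta_2&1-\delta_3\\
1&\delta_1&1.01&1-\delta_1&1-\delta_2\\
1&\delta_2&\delta_1&1.01&1-\delta_1\\
1&\delta_3&\delta_2&\delta_1&1.01
\end{pmatrix}.
\]
It is a $\tau$-matrix by Lemma~\ref{lem:tau}. All denominators are prime to $3$, and $\delta_s\equiv\theta\equiv1\pmod 3$. Modulo $3$, each $B_T$ is thus the transpose of the triangular matrix in the proof of Lemma~\ref{lem:strict}. The numbers \eqref{eq:triangularInverse} are nonzero modulo $3$, so the entries of $B_T^{-1}$ below the diagonal are nonzero. By the symmetry of $P$, so are those above it. Hence $A$ is a strict GKK matrix.

Let $E_s$ be the sum of the principal minors of $A$ of order $s$. Then $E_s=e_s(P)+100\,e_{s-1}(Q)$, where $e_s$ is the $s$th elementary symmetric function of the eigenvalues. The eigenvalues of $P$ lie in $(1,1.02)$ and those of $Q$ lie in $(0,0.02)$, so
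\[
E_1>104,\qquad E_2<15,\qquad E_3<5,\qquad E_4>1,\qquad E_5<1 .
\]
The third Hurwitz determinant of $\det(A+z)$ is $E_1(E_2E_3-E_1E_4+E_5)-E_3^2$, which is negative. By the Routh--Hurwitz criterion, $A$ is not stable.
\end{example}

\begin{thebibliography}{KPV15}

\bibitem[AV21]{AV21}
Abeer Al Ahmadieh and Cynthia Vinzant.
\newblock Characterizing principal minors of symmetric matrices via determinantal multiaffine polynomials.
\newblock arXiv preprint, May 2021.

\bibitem[BBL09]{BBL09}
Julius Borcea, Petter Br\"and\'en, and Thomas~M. Liggett.
\newblock Negative dependence and the geometry of polynomials.
\newblock {\em J. Amer. Math. Soc.}, 22:521--567, 2009.

\bibitem[Car74]{Car74}
David Carlson.
\newblock A class of positive stable matrices.
\newblock {\em J. Res. Nat. Bur. Standards Sect. B}, 78:1--2, 1974.

\bibitem[ES76]{ES76}
Gernot~M. Engel and Hans Schneider.
\newblock The Hadamard--Fischer inequality for a class of matrices defined by eigenvalue monotonicity.
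\newblock {\em Linear and Multilinear Algebra}, 4:155--176, 1976.

\bibitem[ES80]{ES80}
Gernot~M. Engel and Hans Schneider.
\newblock Matrices diagonally similar to a symmetric matrix.
\newblock {\em Linear Algebra Appl.}, 29:131--138, 1980.

\bibitem[Her92]{Her92}
Daniel Hershkowitz.
\newblock Recent directions in matrix stability.
\newblock {\em Linear Algebra Appl.}, 171:161--186, 1992.

\bibitem[Hol99]{Hol99}
Olga Holtz.
\newblock Not all GKK $\tau$-matrices are stable.
\newblock {\em Linear Algebra Appl.}, 291:235--244, 1999. arXiv:math/0512586.

\bibitem[HS02]{HS02}
Olga Holtz and Hans Schneider.
\newblock Open problems on GKK $\tau$-matrices.
\newblock {\em Linear Algebra Appl.}, 345:263--267, 2002. arXiv:math/0109030.

\bibitem[HSt07]{HSt07}
Olga Holtz and Bernd Sturmfels.
\newblock Hyperdeterminantal relations among symmetric principal minors.
\newblock {\em J. Algebra}, 316:634--648, 2007.

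\bibitem[KN10]{KN10}
Jeff Kahn and Michael Neiman.
\newblock Negative correlation and log-concavity.
\newblock {\em Random Structures Algorithms}, 37:367--388, 2010.

\bibitem[KPV15]{KPV15}
Mario Kummer, Daniel Plaumann, and Cynthia Vinzant.
\newblock Hyperbolic polynomials, interlacers, and sums of squares.
\newblock {\em Math. Program.}, 153:223--245, 2015.

\bibitem[Oed11]{Oed11}
Luke Oeding.
\newblock Set-theoretic defining equations of the variety of principal minors of symmetric matrices.
\newblock {\em Algebra Number Theory}, 5:75--109, 2011.

\end{thebibliography}

\end{document}
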